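\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\qv}{\mathop{\mathrm{qv}}\nolimits}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title{Hyperplane face monoids and paths in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Saliola and Steinberg proved that the quasivarieties generated by the face monoids of real and of complex hyperplane arrangements have polynomial time membership but no finite basis of quasi-identities. We give a short proof that uses neither the structure theory of bands nor the geometry of arrangements. The algorithm comes from listing the filters of a finite semigroup, and the absence of a finite basis from the pigeonhole principle. The latter argument applies to every finite semigroup containing a two-element left zero semigroup with an identity adjoined, which answers a question of the same authors.
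\end{abstract}

\maketitle

\section{Introduction}

The faces of a hyperplane arrangement can be multiplied, and the result is a \emph{left regular band}: a semigroup in which $x^2=x$ and $xyx=xy$. This product lies behind a well-studied family of Markov chains~\cite{BHR,Brown,Bjorner}. The smallest interesting example is the monoid of signs $L=\{0,+,-\}$, where $0$ is the identity and $xy=x$ whenever $x\neq 0$. We write $ZL=L\cup\{\infty\}$ for $L$ with an absorbing element $\infty$ adjoined.

A \emph{quasi-identity} is a universal sentence asserting that finitely many equations between words imply a further one. A \emph{quasivariety} is the class of all semigroups satisfying some set of quasi-identities, called a \emph{basis}, and it is \emph{finitely based} if that set can be taken finite. Let $\qv(T)$ be the least quasivariety containing $T$. We need one standard fact~\cite[Chapter~V]{BS}: when $T$ is finite, $S\in\qv(T)$ if and only if the homomorphisms $S\to T$ separate the points of $S$, that is, $S$ embeds in a direct power of $T$.

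Our purpose is to give a simpler proof of the following result.

\begin{Thm}[Margolis, Saliola and Steinberg~\cite{MSS}]\label{main}
Membership of a finite semigroup in $\qv(L)$, and in $\qv(ZL)$, can be decided in polynomial time. Neither quasivariety is finitely based.
\end{Thm}

The two assertions are proved independently of each other, in Sections~\ref{algorithm} and~\ref{basis}. The proof of the second uses nothing about $ZL$ except that it is finite and contains $L$. It therefore shows that \emph{no} finite semigroup containing $L$ has a finite basis of quasi-identities (Theorem~\ref{nfb}).

\section{Historical background}\label{history}

Olshanskii~\cite{Olsh} determined the finite groups with a finite basis of quasi-identities, and Sapir~\cite{Sapir} treated finite completely simple semigroups. Jackson and Volkov~\cite{JV} showed that a finite semigroup has no such basis if its quasivariety contains a proper $3$-nilpotent semigroup or a semigroup of index greater than $2$. Their theorem does not apply to bands. On the positive side, Gerhard and Shafaat~\cite{GS} proved that every quasivariety of \emph{normal} bands, those satisfying $xyzw=xzyw$, is finitely based.

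A finite semigroup is \emph{strongly non-finitely quasi-identity based} (SNFQB) if it lies in no finitely based quasivariety generated by finitely many finite semigroups. The second problem in~\cite[Section~6]{MSS} asks whether $L$ is SNFQB, either among all finite semigroups or within a smaller class such as left regular bands. To our knowledge this has remained open. Theorem~\ref{nfb} gives a positive answer in all cases.

The only earlier proof of Theorem~\ref{main} that we know is the original one. It characterizes each of the two quasivarieties by a connectivity condition on the $\mathcal R$-order. This takes two inductions, which use the least left zero congruence and the semilattice decomposition of a left regular band. The counterexamples to a finite basis are then obtained as quotients of subsemigroups of planar face monoids, and are excluded from $\qv(ZL)$ by the characterization. That approach also yields explicit infinite bases, which we neither need nor reprove.

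Several ideas below come from earlier work. Connected components are already the means of separating points in~\cite{MSS}. The device of cutting a long cycle open at a vertex is also from there: each single path in Section~\ref{basis} is, up to notation, one of the examples of~\cite{MSS}. What we add is to define the product directly from labels and to put many paths in parallel, so that counting replaces the characterization. Large algebras whose subalgebras on few generators are well behaved are the usual tool for disproving a finite basis; see~\cite{Sapir,JV}. Multiplying the cells of a cube complex by means of sign vectors is familiar from~\cite{BCK,MSSmemoir}. Finally, Lemma~\ref{filters} is folklore. It says that there are few homomorphisms to the two-element semilattice, a phenomenon studied for general algebras, with algorithmic applications, by Barto and Mottet~\cite{BM}.

\section{Face monoids and the cube}\label{cube}

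Linear forms $f_1,\dots,f_m$ on $\mathbb R^d$ assign to each point $p$ the vector of signs of $f_1(p),\dots,f_m(p)$. The vectors that occur form a submonoid of $L^m$, the \emph{face monoid} of the arrangement, and the coordinate forms on $\mathbb R^m$ give all of $L^m$. So the finite members of $\qv(L)$ are the semigroups that embed in real face monoids. The quasivariety $\qv(ZL)$ plays the same role for complex arrangements~\cite[Section~3]{MSS}. These interpretations will not be used in the proofs.

All we need is the product in $L^m$: to form $st$, replace each entry $0$ of $s$ by the corresponding entry of $t$. Regard a vector with no entry $0$ as a \emph{vertex} of the $m$-cube. Regard a vector with exactly one entry $0$ as an \emph{edge}, whose two \emph{ends} are obtained by replacing that entry by $+$ and by $-$. Then
\begin{equation}\label{ideal}
sL^m=\begin{cases}\{s\}, & \text{if $s$ is a vertex,}\\ \{s,u,v\}, & \text{if $s$ is an edge with ends $u,v$.}\end{cases}
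\end{equation}

\section{A polynomial time test for membership}\label{algorithm}

In this section $S$ is any semigroup with $N<\infty$ elements, given by its multiplication table, and $S^1$ is $S$ with an identity adjoined. A \emph{filter} of $S$ is a subset $F$, possibly empty, such that $xy\in F$ if and only if both $x\in F$ and $y\in F$.

\begin{Lemma}\label{filters}
Every nonempty filter of $S$ has the form $D(c)=\{x\in S\mid c\in S^1xS^1\}$ for some $c\in S$. Hence $S$ has at most $N+1$ filters.
\end{Lemma}
\begin{proof}
Let $c$ be the product, in any order, of all the elements of the filter $F$. Then $F\subseteq D(c)$. Also $c\in F$, so every factor of $c$ lies in $F$.
\end{proof}

Given filters $U\subseteq W$, define a graph $\Gamma(U,W)$ on the vertex set $W\setminus U$ as follows. For each ordered pair $x,y$ of elements of $W$, not both in $U$, join $xy$ to the first of $x,y$ that is outside $U$.

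\begin{Prop}\label{homs}
The homomorphisms $S\to ZL$ are exactly the maps obtained by choosing filters $U\subseteq W$ and sending $U$ to $0$, the set $S\setminus W$ to $\infty$, and each connected component of $\Gamma(U,W)$ to one of the signs $+,-$. The image lies in $L$ exactly when $W=S$.
\end{Prop}
\begin{proof}
Since $\{0\}$ and $L$ are filters of $ZL$, their preimages under a homomorphism are filters. So let $f\colon S\to ZL$ be any map for which $U=f^{-1}(0)$ and $W=f^{-1}(L)$ are filters, and compare $f(xy)$ with $f(x)f(y)$. If $x$ or $y$ is outside $W$, both equal $\infty$. If $x,y\in U$, both equal $0$. In the remaining case $f(x)f(y)=f(t)$, where $t$ is the first of $x,y$ outside $U$. Thus $f$ is a homomorphism if and only if it agrees on adjacent vertices of $\Gamma(U,W)$.
\end{proof}

Let $\pi(U,W)$ be the partition of $S$ into $U$, $S\setminus W$ and the components of $\Gamma(U,W)$. The signs of the components can be chosen independently, so Proposition~\ref{homs} gives the following criterion.

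\begin{Thm}\label{criterion}
A finite semigroup $S$ lies in $\qv(ZL)$ if and only if any two distinct elements are in different blocks of some partition $\pi(U,W)$. It lies in $\qv(L)$ if and only if the same holds using only the partitions $\pi(U,S)$.\qed
\end{Thm}

\begin{Cor}\label{ptime}
Membership in $\qv(L)$ and in $\qv(ZL)$ is decidable in polynomial time.
\end{Cor}
\begin{proof}
List the filters by computing the sets $D(c)$, discarding those that are not filters, and adding the empty set. For each of the at most $(N+1)^2$ pairs $U\subseteq W$, find the components of $\Gamma(U,W)$, a graph with at most $N^2$ edges. Then apply Theorem~\ref{criterion}.
\end{proof}

\section{Why there is no finite basis}\label{basis}

We construct semigroups $S_n$, for $n\geq 2$, whose subsemigroups on few generators lie in $\qv(L)$, but whose points cannot be separated by homomorphisms to small semigroups.

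Take two vertices $a,b$ and join them by $n$ paths $P_1,\dots,P_n$, each with $2n$ edges, that meet only at $a$ and $b$. Let $S_n$ be the set of vertices and edges of this graph. We label each $x\in S_n$ by an $n\times n$ matrix of signs $\lambda(x)\in L^{n^2}$. Give $a$ the matrix with all entries $+$. While walking along $P_i$, flip one entry of row $i$ at each step, sweeping the row from left to right twice. Thus row $i$ passes through the words
\[+^n,\quad -\,+^{n-1},\quad -^2\,+^{n-2},\quad\dots,\quad -^n,\quad +\,-^{n-1},\quad\dots,\quad +^{n-1}\,-,\quad +^n\]
and the other rows remain $+^n$. Label each edge by the edge of the cube that joins the labels of its ends. See Figure~\ref{figure}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw[thick] (0,0)--(2,0.8)--(4,0.8)--(6,0.8)--(8,0)--(6,-0.8)--(4,-0.8)--(2,-0.8)--cycle;
\foreach \x/\y in {0/0,2/0.8,4/0.8,6/0.8,8/0,2/-0.8,4/-0.8,6/-0.8} {\fill (\x,\y) circle (2pt);}
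\node[above] at (0,0.05) {$a$};
\node[above] at (8,0.05) {$b$};
\node[left] at (0,0) {$\left(\begin{smallmatrix}+&+\\+&+\end{smallmatrix}\right)$};
\node[right] at (8,0) {$\left(\begin{smallmatrix}+&+\\+&+\end{smallmatrix}\right)$};
\node[above] at (2,0.85) {$\left(\begin{smallmatrix}-&+\\+&+\end{smallmatrix}\right)$};
\node[above] at (4,0.85) {$\left(\begin{smallmatrix}-&-\\+&+\end{smallmatrix}\right)$};
\node[above] at (6,0.85) {$\left(\begin{smallmatrix}+&-\\+&+\end{smallmatrix}\right)$};
\node[below] at (2,-0.85) {$\left(\begin{smallmatrix}+&+\\-&+\end{smallmatrix}\right)$};
\node[below] at (4,-0.85) {$\left(\begin{smallmatrix}+&+\\-&-\end{smallmatrix}\right)$};
\node[below] at (6,-0.85) {$\left(\begin{smallmatrix}+&+\\+&-\end{smallmatrix}\right)$};
\node at (3,0.5) {$P_1$};
\node at (3,-0.5) {$P_2$};
\end{tikzpicture}
\caption{The graph $S_2$ and the labels of its vertices.\label{figure}}
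\end{figure}

The only two vertices with the same label are $a$ and $b$. As these have no common neighbour, distinct edges have distinct labels. So $\lambda$ identifies $a$ with $b$ and makes no other identification.

Put $\overline x=\{x\}$ if $x$ is a vertex, and $\overline x=\{x,u,v\}$ if $x$ is an edge with ends $u,v$. By~\eqref{ideal}, $\lambda$ maps $\overline x$ bijectively onto $\lambda(x)L^{n^2}$. We may therefore define a product on $S_n$ by the conditions
\begin{equation}\label{product}
xy\in\overline x\qquad\text{and}\qquad\lambda(xy)=\lambda(x)\lambda(y).
\end{equation}
It is associative, because $(xy)z$ and $x(yz)$ both lie in $\overline x$ and have the same label. Hence $S_n$ is a semigroup and $\lambda$ is a homomorphism.

\begin{Lemma}\label{local}
A subsemigroup of $S_n$ generated by fewer than $2n$ elements belongs to $\qv(L)$.
\end{Lemma}
\begin{proof}
Let $H$ be the subgraph consisting of all the vertices and of those edges that are among the generators. Since $xy\in\overline x$, it is a subsemigroup, and it suffices to show that $H\in\qv(L)$. Each $P_i$ has an edge missing from $H$, so $a$ and $b$ lie in different components of $H$. Let $\chi\colon H\to L$ be $+$ on the component of $a$ and $-$ elsewhere. Then $\chi(xy)=\chi(x)=\chi(x)\chi(y)$, again because $xy\in\overline x$. The homomorphism $\chi$ separates $a$ from $b$, and $\lambda$ separates all other pairs.
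\end{proof}

\begin{Lemma}\label{pigeon}
If $f\colon S_n\to T$ is a homomorphism with $f(a)\neq f(b)$, then $|T|\geq n$.
\end{Lemma}
\begin{proof}
Each $P_i$ has an edge $e_i$ whose ends $u_i,v_i$ satisfy $f(u_i)\neq f(v_i)$. By~\eqref{product} we have $e_iu_i=u_i$ and $e_iv_i=v_i$. If $j\neq i$, then $e_ju_i=e_jv_i$, because the only entry $0$ of $\lambda(e_j)$ is in row $j$, where $\lambda(u_i)$ and $\lambda(v_i)$ agree. So left multiplication by $f(e_i)$ keeps $f(u_i)$ and $f(v_i)$ apart, whereas left multiplication by $f(e_j)$ identifies them. Therefore $f(e_1),\dots,f(e_n)$ are distinct.
\end{proof}

\begin{Thm}\label{nfb}
Let $T$ be a finite semigroup and $Q$ a quasivariety with $L\in Q\subseteq\qv(T)$. Then $Q$ has no basis of quasi-identities in finitely many variables. In particular, $Q$ is not finitely based.
\end{Thm}
\begin{proof}
Suppose that $Q$ has a basis in $k$ variables, and choose $n>\max\{k,|T|\}$. Any assignment of these variables in $S_n$ takes its values in a subsemigroup belonging to $\qv(L)\subseteq Q$, by Lemma~\ref{local}. Hence $S_n$ satisfies the basis, and so $S_n\in\qv(T)$. But by Lemma~\ref{pigeon}, no homomorphism $S_n\to T$ separates $a$ from $b$, a contradiction.
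\end{proof}

Taking $T=ZL$ and $Q=\qv(L)$ or $Q=\qv(ZL)$ completes, with Corollary~\ref{ptime}, the proof of Theorem~\ref{main}. We record two further consequences.

\begin{Cor}
The monoid $L$ is SNFQB. A finite band has a finite basis of quasi-identities if and only if it is normal.
\end{Cor}
\begin{proof}
Every nonempty finite semigroup has an idempotent, so finitely many of them all embed in their direct product $T$. The quasivariety they generate thus lies in $\qv(T)$, and Theorem~\ref{nfb} applies if it contains $L$. For the second statement, normal bands are covered by~\cite{GS}. It is standard that every other band contains a copy of $L$ or of its left-right dual (see~\cite[Section~2]{MSS}), so Theorem~\ref{nfb} or its dual applies.
\end{proof}

\begin{Rmk}
As observed in~\cite{MSS}, the proper subquasivarieties of $\qv(L)$ are finitely based by~\cite{GS}, so $\qv(L)$ is minimal among the non-finitely based quasivarieties.
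\end{Rmk}

\section{Open problems}

A basis is \emph{independent} if none of its members follows from the others. Our argument does not settle the first problem of~\cite[Section~6]{MSS}.

\begin{Problem}
Does either of $\qv(L)$ and $\qv(ZL)$ admit an independent basis of quasi-identities?
\end{Problem}

Theorem~\ref{nfb} holds for every finite semigroup containing $L$, but Proposition~\ref{homs} relies on the particular multiplication of $ZL$. For some finite semigroups $T$, membership in $\qv(T)$ is $\mathsf{NP}$-complete~\cite{JM}.

\begin{Problem}
For which finite left regular bands $T$ can membership in $\qv(T)$ be decided in polynomial time?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{BCK}
H.-J. Bandelt, V. Chepoi and K. Knauer, \emph{COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A \textbf{156} (2018), 195--237.

\bibitem{BM}
L. Barto and A. Mottet, \emph{Finite algebras with hom-sets of polynomial size}, arXiv:2307.06740.

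\bibitem{BHR}
P. Bidigare, P. Hanlon and D. Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Bjorner}
A. Bj\"orner, \emph{Random walks, arrangements, cell complexes, greedoids, and self-organizing libraries}, in: Building Bridges, Bolyai Soc. Math. Stud. 19, Springer, 2008, 165--203.

\bibitem{Brown}
K. S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{BS}
S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Graduate Texts in Mathematics 78, Springer, 1981.

\bibitem{GS}
J. A. Gerhard and A. Shafaat, \emph{Semivarieties of idempotent semigroups}, Proc. London Math. Soc. (3) \textbf{22} (1971), 667--680.

\bibitem{JM}
M. Jackson and R. McKenzie, \emph{Interpreting graph colorability in finite semigroups}, Internat. J. Algebra Comput. \textbf{16} (2006), 119--140.

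\bibitem{JV}
M. Jackson and M. Volkov, \emph{Relatively inherently nonfinitely q-based semigroups}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2181--2206.

\bibitem{MSS}
S. Margolis, F. Saliola and B. Steinberg, \emph{Semigroups embeddable in hyperplane face monoids}, Semigroup Forum \textbf{89} (2014), 236--248; arXiv:1212.6683.

\bibitem{MSSmemoir}
S. Margolis, F. Saliola and B. Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021); arXiv:1508.05446.

\bibitem{Olsh}
A. Yu. Olshanskii, \emph{Conditional identities in finite groups}, Sibirsk. Mat. Zh. \textbf{15} (1974), 1409--1413.

\bibitem{Sapir}
M. V. Sapir, \emph{On the quasivarieties generated by finite semigroups}, Semigroup Forum \textbf{20} (1980), 73--88.

\end{thebibliography}

\end{document}
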